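\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}_0}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dvr}{\delta\!\vr}
\newcommand{\dv}{\delta\!v}
\newcommand{\du}{\delta\!u}
\newcommand{\dX}{\delta\!X}
\newcommand{\andf}{\quad\hbox{and}\quad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[Stability for inhomogeneous flows with vacuum]{A short proof of stability for the inhomogeneous Navier-Stokes equations with vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
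We study incompressible viscous flows in a smooth bounded domain of dimension two or three, with a density that is merely bounded and may vanish. Danchin, Mucha and Piasecki showed that such flows are stable with respect to the data, globally in time and with an exponential weight. We give a short proof of their theorem, in both its Lagrangian and its Eulerian form.

The main idea is to weight the relative energy by the \emph{minimum} of the two initial densities, transported by one of the flows. The equations are never written in Lagrangian coordinates, and no divergence equation or auxiliary solution is needed. The same energy identity, applied to a solution and its time translates, provides the required decay. The argument allows any exponential rate below the one given by the first Stokes eigenvalue.
\end{abstract}

\maketitle
\noindent{\bf AMS subject classification: 35Q30, 76D05, 35B35}

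\section{Introduction}

This note deals with the \emph{inhomogeneous incompressible} Navier-Stokes system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\vr_t+v\cdot\nabla\vr=0 &\hbox{in }\ \R_+\times\Omega,\\[1ex]
\vr v_t+\vr v\cdot\nabla v-\mu\Delta v+\nabla P=0 &\hbox{in }\ \R_+\times\Omega,\\[1ex]
\div v=0 &\hbox{in }\ \R_+\times\Omega,
\end{array}\right.
\end{equation}
for a fluid with density $\vr\geq0$, velocity $v$, pressure $P$ and constant viscosity $\mu>0$. The domain $\Omega\subset\R^d$, $d=2,3$, is smooth and bounded, and the boundary and initial conditions are
\begin{equation}\label{ibc}
v|_{\partial\Omega}=0,\qquad \vr|_{t=0}=\vr_0\andf v|_{t=0}=v_0.
\end{equation}

Global weak solutions were constructed by A. Kazhikhov \cite{Kaz} and, with vacuum allowed, by J. Simon \cite{Simon} and P.-L. Lions \cite{PLL}. Lions also asked how a \emph{density patch}, that is, a density equal to a characteristic function, evolves. For discontinuous densities bounded away from zero, unique solutions were obtained in \cite{DM0,DM5,PZZ}. R. Danchin and P.B. Mucha removed the lower bound in \cite{DM1}. Together with T. Piasecki, they then proved in \cite{DMP} that these solutions are stable under perturbations of both $\vr_0$ and $v_0$. All these works compare solutions in Lagrangian coordinates.

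A second line of research stays in the Eulerian frame and relies on the relative energy, as in P. Germain's paper \cite{Ger}. For rough densities, it is combined with a negative Sobolev estimate for their difference, in the spirit of D. Hoff \cite{Hoff}. This has led to the uniqueness results of \cite{DW,PT,CSV,HSWZ,Wang}, and to the stability estimates of S. \v Skondri\'c \cite{Sko} and of S. \v Skondri\'c and A. Violini \cite{SV}. These estimates concern solutions with the same initial density. The particular difficulty of \cite{DMP} is that one fluid may initially occupy the vacuum region of the other.

Our goal is a short proof of the full result of \cite{DMP}.

\medbreak
We first recall the class of solutions. Let $V$ be the space of divergence free vector fields in $H^1_0(\Omega)$. The following statement is taken from Theorems 2.1 and 2.2 and Sections 3.1 and 3.2 of \cite{DM1}. It is also the starting point of \cite{DMP}.

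\begin{thm}[\cite{DM1}]\label{thm:exist}
Let $\vr_0\in L_\infty(\Omega)$ be nonnegative and not identically zero, and let $v_0\in V$. If $d=3$, assume that
$\|\vr_0\|_\infty^{3/2}\|\sqrt{\vr_0}\,v_0\|_2\|\nabla v_0\|_2\leq c\mu^2$
for a suitably small $c>0$. Then \eqref{sys}--\eqref{ibc} has a unique global solution such that $\vr$ is bounded, $\nabla P\in L_2(\R_+;L_2)$ and, for all finite $p\geq1$ and $T>0$,
\begin{gather}
\vr\in\cC(\R_+;L_p),\qquad \sqrt\vr\,v\in\cC(\R_+;L_2),\qquad \nabla v\in L_1(0,T;L_\infty),\label{reg:1}\\
N(\vr,v):=\|\nabla v\|_{L_\infty(\R_+;L_2)}+\|v\|_{L_2(\R_+;H^2)}+\|\sqrt\vr\,v_t\|_{L_2(\R_+;L_2)}<\infty,\label{reg:2}\\
\sqrt{t\vr}\,v_t\in L_\infty(0,T;L_2),\qquad \sqrt t\,\nabla v_t\in L_2(0,T;L_2).\label{reg:3}
\end{gather}
The quantity $N(\vr,v)$ is bounded in terms of $\Omega$, $\mu$, $\|\vr_0\|_\infty$, $\|\nabla v_0\|_2$ and the total mass.
\end{thm}

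The initial velocity is attained in the sense that $\sqrt\vr\,v$ equals $\sqrt{\vr_0}\,v_0$ at $t=0$. Property \eqref{reg:3} gives $v\in H^1_{loc}(0,\infty;V)$. We use it only to justify computations, and the norms in \eqref{reg:3} do not enter our constants.

The flow $X$ of $v$ and the Lagrangian velocity $u$ are defined by
\begin{equation}\label{flow}
X(t,y)=y+\int_0^tu(s,y)\ds,\qquad u(t,y)=v(t,X(t,y)).
\end{equation}
We shall use the following standard consequences of \eqref{reg:1}. The map $X(t,\cdot)$ is a measure preserving bi-Lipschitz bijection of $\overline\Omega$ that fixes the boundary points, and its Lipschitz constant is at most $\exp\int_0^t\|\nabla v\|_\infty\ds$. For $\sigma_0\in L_\infty$, the unique bounded solution of $\sigma_t+\div(\sigma v)=0$ with datum $\sigma_0$ is given by $\sigma(t,X(t,y))=\sigma_0(y)$, and it belongs to $\cC(\R_+;L_p)$ for finite $p$. This applies in particular to $\vr$.

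Finally, let $\lambda_1$ be the first eigenvalue of the Stokes operator, so that
\begin{equation}\label{Poin}
\lambda_1\|z\|_2^2\leq\|\nabla z\|_2^2\quad\hbox{for all }z\in V.
\end{equation}
Given two solutions, we write $\dvr:=\vr^2-\vr^1$, $\dv:=v^2-v^1$, $\du:=u^2-u^1$ and $\dX:=X^2-X^1$. The stability theorem reads as follows.

\begin{thm}\label{thm:lag}
Let $(\vr^i,v^i)$, $i=1,2$, be two solutions given by Theorem \ref{thm:exist}, with $\vr_0^i\leq\vr^*$ and $N(\vr^i,v^i)\leq K$. Set
$$m:=\min\{\vr_0^1,\vr_0^2\}\andf \cD:=\|\sqrt m\,\dv_0\|_2+\|\dvr_0\|_{3/2}^{1/2}.$$
Then for every $0<\gamma<\mu\lambda_1/\vr^*$ there is $C=C(\Omega,\mu,\vr^*,\gamma,K)$ such that
\begin{equation}\label{main}
\sup_{t\in\R_+}e^{\gamma t}\|\sqrt m\,\du(t)\|_2+\|e^{\gamma t}\nabla\du\|_{L_2(\R_+;L_2)}\leq C\cD.
\end{equation}
\end{thm}

In its Eulerian counterpart, $W^{-1}_p$ denotes the dual of $W^1_{p'}(\Omega)$.

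\begin{cor}\label{cor:eul}
Let $1<p<\infty$ if $d=2$, and $1<p\leq6$ if $d=3$. In the setting of Theorem \ref{thm:lag}, with $C$ depending also on $p$,
$$\sup_{t\in\R_+}\|\dvr(t)\|_{W^{-1}_p}+\|e^{\gamma t}\nabla\dv\|_{L_2(\R_+;L_2)}\leq C\cD.$$
\end{cor}

These statements contain Theorem 3 and Corollary 1 of \cite{DMP}. Indeed,
$$\cD\leq\|\sqrt{\vr_0^1}\,\dv_0\|_2+|\Omega|^{1/12}\|\dvr_0\|_2^{1/2},$$
and one may take $\gamma=\beta\mu/(\vr^*({\rm diam}\,\Omega)^2)$ for any positive $\beta$ smaller than $\lambda_1({\rm diam}\,\Omega)^2$. The latter number is invariant under dilations, so it depends only on the shape of $\Omega$.

\medbreak
Let us explain where the simplification comes from. In \cite{DMP}, the two Lagrangian systems are subtracted. Their incompressibility constraints differ, so $\du$ has to be corrected by the solution of a divergence equation, whose time derivative must be estimated as well. Different vacuum regions are handled through a third solution, with averaged initial density, and the return to the Eulerian frame uses a family of intermediate flows.

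We use none of these constructions. We test the Eulerian equations with $\dv$, which removes the pressure. The usual relative energy, with weight $\vr^1$, would then produce the term $\int_\Omega\dvr\,\dot v^2\cdot\dv\dx$, where $\dot v:=v_t+v\cdot\nabla v$. Near $t=0$, however, Theorem \ref{thm:exist} gives square integrability for $\sqrt{\vr^2}\,\dot v^2$ and not for $\dot v^2$. We therefore let $\sigma^i$ be the common mass $m$ transported by $v^i$, and take $\sigma^1$ as the weight. Each acceleration $\dot v^i$ then comes with the excess $\vr^i-\sigma^i$, which is small and is dominated by its \emph{own} density. The remaining difference $\sigma^2-\sigma^1$ vanishes initially and is controlled by $\dX$.

The flows are compared by the pointwise inequality for Sobolev functions \cite{Haj}. This device is due to G. Crippa and C. De Lellis \cite{CDL}; see \cite{HMMM} for its use in a fluid-kinetic uniqueness problem. Here it handles $\sigma^2-\sigma^1$, the passage from $\dv$ to $\du$, and the bound on $\dvr$. From \cite{DMP} we keep the general plan, stability from decay, and the idea of giving a square root of the density to the acceleration. Time weighted estimates of $v_t$ and the shift of integrability come from \cite{PZZ,Li,DM1}. What we believe to be new is the use of the transported minimum, and the reduction of all the decay estimates to one differential inequality.

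In Section \ref{s:stab} we prove Theorem \ref{thm:lag} and Corollary \ref{cor:eul}, taking four decay bounds for granted. These bounds are established in Section \ref{s:decay}. No result of \cite{DMP} is used.

\smallbreak
{\bf Notation.} The norms of $L_p(\Omega)$ and $W^k_p(\Omega)$ are denoted by $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$. We use freely the inequalities $\|z\|_6\leq C\|\nabla z\|_2$ on $H^1_0$, $\|z\|_\infty+\|\nabla z\|_6\leq C\|z\|_{2,2}$ and $\|\nabla z\|_\infty\leq C\|z\|_{2,4}$, which hold in both dimensions.

With $\nu:=\mu/\vr^*$, the change of unknowns
$$(\vr,v,P)(t,x)\leadsto\bigl(\vr/\vr^*,\,v/\nu,\,P/(\vr^*\nu^2)\bigr)(t/\nu,x)$$
reduces everything to the case $\mu=\vr^*=1$, which we assume from now on. We fix $\gamma\in(0,\lambda_1)$ and set
$$\theta(t):=e^{2\gamma t}-1\andf\kappa:=1-\gamma/\lambda_1>0.$$
By \eqref{Poin},
\begin{equation}\label{coerc}
\|\nabla z\|_2^2\geq\kappa\|\nabla z\|_2^2+\gamma\|\sqrt\sigma\,z\|_2^2\quad\hbox{if }\ z\in V\ \hbox{ and }\ 0\leq\sigma\leq1.
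\end{equation}
Constants $C$ depend only on $\Omega$, $\gamma$, $K$ and the Lebesgue exponents involved.

\section{Stability for solutions with prescribed decay}\label{s:stab}

We shall show in Section \ref{s:decay} that each of the two solutions satisfies
\begin{subequations}\label{dec}
\begin{align}
&\int_0^\infty e^{2\gamma t}\|\sqrt\vr\,\dot v\|_2^2\dt\leq C,\label{dec:a}\\
&\sup_{t>0}\theta(t)\|v(t)\|_{2,2}^2\leq C,\label{dec:b}\\
&\int_0^\infty\theta\bigl(\|\nabla\dot v\|_2^2+\|v\|_{2,6}^2\bigr)\dt\leq C,\quad\hbox{with }\dot v(t)\in H^1_0\hbox{ for a.e. }t,\label{dec:c}\\
&\int_0^\infty\|v\|_{2,4}\dt\leq C.\label{dec:d}
\end{align}
\end{subequations}
In particular, \eqref{dec:d} gives $\|\nabla X^i(t)\|_\infty\leq C$ for all $t\geq0$.

\subsection{Comparing the flows}

For a function $\phi$ on $\Omega$ and a fixed time, we put
$$[\phi]:=\phi\circ X^2-\phi\circ X^1.$$

\begin{lem}\label{l:comp}
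If $1<p,q<\infty$ and $\frac1r=\frac1p+\frac1q\leq1$, then
$$\|[\phi]\|_r\leq C\|\phi\|_{1,q}\|\dX\|_p\quad\hbox{for all }\phi\in W^1_q(\Omega).$$
\end{lem}

\begin{proof}
There is a function $g\geq0$ with $\|g\|_q\leq C\|\phi\|_{1,q}$ such that
$$|\phi(x)-\phi(x')|\leq|x-x'|\bigl(g(x)+g(x')\bigr)$$
for all $x,x'\in\Omega$ outside a null set. This is classical \cite{Haj}: $g$ is a multiple of the maximal function of the gradient of an extension of $\phi$ to $\R^d$. As the flows preserve measure, we have $|[\phi]|\leq|\dX|\,(g\circ X^1+g\circ X^2)$ almost everywhere and $\|g\circ X^i\|_q=\|g\|_q$. H\"older's inequality concludes the proof.
\end{proof}

The next lemma bounds the Lagrangian differences by $\dv$. It does not involve the momentum equation.

\begin{lem}\label{l:flow}
For almost every $t>0$,
\begin{equation}\label{du}
\|\nabla\du\|_2\leq C\|\nabla\dv\|_2+C\|v^2\|_{2,4}\|\nabla\dX\|_2,
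\end{equation}
and for every $t\geq0$,
\begin{equation}\label{dX}
e^{2\gamma t}\|\nabla\dX(t)\|_2^2\leq C\theta(t)\int_0^te^{2\gamma s}\|\nabla\dv\|_2^2\ds.
\end{equation}
\end{lem}

\begin{proof}
Writing $D$ for the Jacobian matrix, the chain rule gives
$$D\du=(D\dv\circ X^1)\,DX^1+[Dv^2]\,DX^1+(Dv^2\circ X^2)\,D\dX.$$
Since $\dX$ vanishes on $\partial\Omega$, we have $\|\dX\|_6\leq C\|\nabla\dX\|_2$. Lemma \ref{l:comp} thus yields $\|[Dv^2]\|_2\leq C\|v^2\|_{2,3}\|\nabla\dX\|_2$, and \eqref{du} follows.

By \eqref{flow}, $\|\nabla\dX(t)\|_2\leq\int_0^t\|\nabla\du\|_2\ds$. Hence \eqref{du}, \eqref{dec:d} and Gronwall's lemma imply
$$\|\nabla\dX(t)\|_2\leq C\int_0^t\|\nabla\dv\|_2\ds.$$
We obtain \eqref{dX} by the Cauchy-Schwarz inequality, because $e^{2\gamma t}\int_0^te^{-2\gamma s}\ds=\theta(t)/(2\gamma)$.
\end{proof}

\subsection{The energy of the common mass}

We write the relative energy identity with a free weight. It does not rely on \eqref{dec}, and will be used again in Section \ref{s:decay}.

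\begin{lem}\label{l:rel}
Let $(\vr^i,v^i)$, $i=1,2$, solve \eqref{sys}, with $\vr^i$ bounded and $v^i\in H^1_{loc}(0,\infty;V)$. Let $\sigma$ be any bounded solution of $\sigma_t+\div(\sigma v^1)=0$. Then, in the sense of distributions on $(0,\infty)$,
\begin{multline}\label{rel}
\frac12\frac d{dt}\int_\Omega\sigma|\dv|^2\dx+\|\nabla\dv\|_2^2\\
=\int_\Omega\Bigl((\vr^1-\sigma)\dot v^1-(\vr^2-\sigma)\dot v^2-\sigma\,\dv\cdot\nabla v^2\Bigr)\cdot\dv\dx.
\end{multline}
\end{lem}

\begin{proof}
For smooth $z$ with compact support in space, the equation for $\sigma$ gives
$$\frac12\frac d{dt}\int_\Omega\sigma|z|^2\dx=\int_\Omega\sigma(z_t+v^1\cdot\nabla z)\cdot z\dx.$$
By density, this remains true for $z\in H^1_{loc}(0,\infty;H^1_0)$. We take $z=\dv$, for which
$$z_t+v^1\cdot\nabla z=\dot v^2-\dot v^1-\dv\cdot\nabla v^2.$$
On the other hand, testing the two momentum equations with $\dv(t)\in V$ gives
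$$\|\nabla\dv\|_2^2=\int_\Omega(\vr^1\dot v^1-\vr^2\dot v^2)\cdot\dv\dx.$$
The sum of the two identities is \eqref{rel}.
\end{proof}

Now define $\sigma^i$ by $\sigma^i(t,X^i(t,y))=m(y)$. Since $0\leq\vr_0^i-m\leq|\dvr_0|$, we have at all times
\begin{equation}\label{excess}
0\leq\vr^i-\sigma^i\leq\vr^i\andf\|\vr^i-\sigma^i\|_{3/2}\leq\|\dvr_0\|_{3/2}.
\end{equation}

\begin{lem}\label{l:stab}
Let $E(t):=\int_\Omega\sigma^1|\dv|^2\dx$. Then for all $t>0$,
\begin{equation}\label{G}
G(t):=e^{2\gamma t}E(t)+\kappa\int_0^te^{2\gamma s}\|\nabla\dv\|_2^2\ds\leq C\cD^2.
\end{equation}
\end{lem}

\begin{proof}
The function $E$ is continuous on $(0,\infty)$. By Lemma \ref{l:rel} with $\sigma=\sigma^1$, it satisfies $\frac12E'+\|\nabla\dv\|_2^2=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\int_\Omega\bigl((\vr^1-\sigma^1)\dot v^1-(\vr^2-\sigma^2)\dot v^2\bigr)\cdot\dv\dx,\\
I_2&:=-\int_\Omega(\sigma^2-\sigma^1)\,\dot v^2\cdot\dv\dx=-\int_\Omega m\,[\dot v^2\cdot\dv]\dy,\\
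I_3&:=-\int_\Omega\sigma^1(\dv\cdot\nabla v^2)\cdot\dv\dx.
\end{align*}
Put $a:=\|\sqrt{\vr^1}\,\dot v^1\|_2+\|\sqrt{\vr^2}\,\dot v^2\|_2$. Thanks to \eqref{excess},
$$|I_1|\leq\sum_{i=1,2}\|\sqrt{\vr^i-\sigma^i}\|_3\|\sqrt{\vr^i}\,\dot v^i\|_2\|\dv\|_6\leq Ca\,\cD\|\nabla\dv\|_2.$$
Lemma \ref{l:comp} with $(p,q,r)=(6,6/5,1)$ gives
$$|I_2|\leq C\|\dot v^2\cdot\dv\|_{1,6/5}\|\dX\|_6\leq C\|\nabla\dot v^2\|_2\|\nabla\dX\|_2\|\nabla\dv\|_2.$$
Finally,
$$|I_3|\leq\sqrt E\,\|\nabla v^2\|_3\|\dv\|_6\leq C\|v^2\|_{2,2}\sqrt E\,\|\nabla\dv\|_2.$$
By Young's inequality and \eqref{coerc}, we deduce that
$$E'+2\gamma E+\kappa\|\nabla\dv\|_2^2\leq C\bigl(a^2\cD^2+\|\nabla\dot v^2\|_2^2\|\nabla\dX\|_2^2+\|v^2\|_{2,2}^2E\bigr).$$
We multiply by $e^{2\gamma t}$ and use \eqref{dX} to get
\begin{equation}\label{Gron}
G'\leq Ce^{2\gamma t}a^2\,\cD^2+C\bigl(\theta\|\nabla\dot v^2\|_2^2+\|v^2\|_{2,2}^2\bigr)G.
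\end{equation}
The coefficients of $\cD^2$ and $G$ are bounded in $L_1(\R_+)$, by \eqref{dec:a}, \eqref{dec:c} and \eqref{reg:2}.

It remains to find the limit of $G$ at $t=0$. Some care is needed, as $v^i(t)$ need not tend to $v^i_0$ in the vacuum. By \eqref{reg:1} and \eqref{reg:2},
$$\|\sqrt{\vr_0^i}\,(v^i(t)-v_0^i)\|_2\leq\|(\sqrt{\vr^i}\,v^i)(t)-\sqrt{\vr_0^i}\,v_0^i\|_2+\|\vr^i(t)-\vr_0^i\|_{3/2}^{1/2}\|v^i(t)\|_6\to0.$$
Since $m\leq\vr_0^i$ for \emph{both} values of $i$, it follows that $\sqrt m\,\dv(t)\to\sqrt m\,\dv_0$ in $L_2$. Moreover,
$$\bigl|E(t)-\|\sqrt m\,\dv(t)\|_2^2\bigr|\leq\|\sigma^1(t)-m\|_{3/2}\|\dv(t)\|_6^2\to0.$$
Therefore $G(0^+)=\|\sqrt m\,\dv_0\|_2^2\leq\cD^2$, and Gronwall's lemma applied to \eqref{Gron} gives \eqref{G}.
\end{proof}

\subsection{Back to the Lagrangian velocities and to the densities}

From \eqref{dX} and \eqref{G} we have
\begin{equation}\label{dX2}
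e^{2\gamma t}\|\nabla\dX(t)\|_2^2\leq C\theta(t)\,\cD^2\quad\hbox{for all }t\geq0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Inserting \eqref{dX2} in \eqref{du}, and using \eqref{G} and \eqref{dec:c}, we find
$$\int_0^\infty e^{2\gamma t}\|\nabla\du\|_2^2\dt\leq C\cD^2\Bigl(1+\int_0^\infty\theta\|v^2\|_{2,4}^2\dt\Bigr)\leq C\cD^2.$$
Next, write $\du=\dv\circ X^1+[v^2]$. A change of variables gives $\|\sqrt m\,\dv\circ X^1\|_2^2=E$, and Lemma \ref{l:comp} gives $\|[v^2]\|_2\leq C\|v^2\|_{1,3}\|\dX\|_6$. So for $t>0$, by \eqref{G}, \eqref{dX2} and \eqref{dec:b},
$$e^{2\gamma t}\|\sqrt m\,\du\|_2^2\leq2G+C\theta\|v^2\|_{2,2}^2\,\cD^2\leq C\cD^2.$$
As $\du(0)=\dv_0$, this proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:eul}]
The bound on $\nabla\dv$ is part of \eqref{G}. For the stated values of $p$ we have $H^1_0\hookrightarrow L_p$ and $W^1_{p'}\hookrightarrow L_2$. Hence, for $\phi\in W^1_{p'}(\Omega)$, Lemma \ref{l:comp} yields
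$$\Bigl|\int_\Omega\dvr\,\phi\dx\Bigr|=\Bigl|\int_\Omega\bigl(\dvr_0\,\phi\circ X^1+\vr_0^2\,[\phi]\bigr)\dy\Bigr|\leq C\bigl(\|\dvr_0\|_2+\|\nabla\dX\|_2\bigr)\|\phi\|_{1,p'}.$$
By \eqref{dX2}, $\|\nabla\dX\|_2\leq C\cD$. Since $|\dvr_0|\leq1$, we also have $\|\dvr_0\|_2\leq\|\dvr_0\|_{3/2}^{3/4}\leq C\cD$.
\end{proof}

\section{Decay estimates}\label{s:decay}

We now prove \eqref{dec} for a solution of Theorem \ref{thm:exist} with $\vr\leq1$ and $N(\vr,v)\leq K$. All the norms involved will be bounded by means of
$$Y:=\|\sqrt\vr\,v\|_2^2+\|\sqrt\vr\,v_t\|_2^2\andf Z:=\|\nabla v\|_2^2+\|\nabla v_t\|_2^2.$$
Since $v$ and $v_t$ take values in $V$, \eqref{Poin} and \eqref{reg:2} give
\begin{equation}\label{YZ}
\lambda_1Y\leq Z\andf\int_0^\infty\bigl(Y+\|v\|_{2,2}^2\bigr)\dt\leq C.
\end{equation}

\subsection{Control of space derivatives}

We recall the regularity theorem for the steady Stokes system \cite[Thm IV.6.1]{Galdi}: if $z\in V$ solves $-\Delta z+\nabla\pi=f$ with $f\in L_q$ and $2\leq q<\infty$, then $\|z\|_{2,q}\leq C\|f\|_q$. At almost every time, it applies to $z=v$ and $f=-\vr\dot v$.

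\begin{lem}\label{l:space}
We have $\dot v\in L_{2,loc}(0,\infty;H^1_0)$ and, for almost every $t>0$,
\begin{align}
\|v\|_{2,2}+\|\sqrt\vr\,\dot v\|_2&\leq C\sqrt Y,\label{ell:1}\\
\|v\|_{2,6}+\|\nabla\dot v\|_2&\leq C\bigl(\sqrt Z+\|v\|_{2,2}\sqrt Y\bigr).\label{ell:2}
\end{align}
\end{lem}

\begin{proof}
The Stokes estimate with $q=2$ gives $\|v\|_{2,2}\leq C\|\sqrt\vr\,\dot v\|_2$. Interpolating $L_4$ between $L_2$ and $L_6$, and using $\|\nabla v\|_2\leq K$, we get
\begin{align*}
\|\sqrt\vr\,\dot v\|_2&\leq\|\sqrt\vr\,v_t\|_2+\|\sqrt\vr\,v\|_4\|\nabla v\|_4\\
&\leq\sqrt Y+\|\sqrt\vr\,v\|_2^{1/4}\|v\|_6^{3/4}\|\nabla v\|_2^{1/4}\|\nabla v\|_6^{3/4}\\
&\leq\sqrt Y+CY^{1/8}\|\sqrt\vr\,\dot v\|_2^{3/4}.
\end{align*}
The left-hand side is finite for almost every $t$, so Young's inequality gives \eqref{ell:1}.

Next, $v\cdot\nabla v$ vanishes on $\partial\Omega$, and
$$\|\nabla(v\cdot\nabla v)\|_2\leq\|\nabla v\|_4^2+\|v\|_\infty\|\nabla^2v\|_2\leq C\|v\|_{2,2}^2\leq C\|v\|_{2,2}\sqrt Y.$$
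This gives the bound on $\nabla\dot v$ in \eqref{ell:2}. It is locally square integrable on $(0,\infty)$, by \eqref{reg:2} and \eqref{reg:3}. Finally, the Stokes estimate with $q=6$ yields $\|v\|_{2,6}\leq C\|\dot v\|_6\leq C\|\nabla\dot v\|_2$.
\end{proof}

\subsection{Decay of the velocity and of its time derivative}

\begin{lem}\label{l:time}
We have
\begin{equation}\label{decY}
\|\theta Y\|_{L_\infty(\R_+)}+\int_0^\infty\theta Z\dt\leq C.
\end{equation}
\end{lem}

\begin{proof}
We claim that, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{idY}
\frac12Y'+Z=-\int_\Omega\vr v\cdot\nabla(\dot v\cdot v_t)\dx-\int_\Omega\vr(v_t\cdot\nabla v)\cdot v_t\dx.
\end{equation}
Lemma \ref{l:rel} with $(\vr^1,v^1)=(\vr,v)$, $v^2=0$ and $\sigma=\vr$ is the energy balance
\begin{equation}\label{ene}
\frac12\frac d{dt}\|\sqrt\vr\,v\|_2^2+\|\nabla v\|_2^2=0.
\end{equation}
For $h>0$, let
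$$\vr_h(t):=\vr(t+h),\qquad z_h(t):=\frac{v(t+h)-v(t)}h,\qquad j_h(t):=\frac1h\int_t^{t+h}\vr v\ds,$$
so that $\vr_h-\vr=-h\div j_h$. We apply Lemma \ref{l:rel} once more, with $(\vr^1,v^1)=(\vr,v)(\cdot+h)$, $(\vr^2,v^2)=(\vr,v)$ and $\sigma=\vr_h$. After division by $h^2$, it reads
$$\frac12\frac d{dt}\int_\Omega\vr_h|z_h|^2\dx+\|\nabla z_h\|_2^2=-\int_\Omega j_h\cdot\nabla(\dot v\cdot z_h)\dx-\int_\Omega\vr_h(z_h\cdot\nabla v)\cdot z_h\dx.$$
Let $J\subset(0,\infty)$ be a compact interval and let $h\to0$. Then $z_h\to v_t$ in $L_2(J;V)$. Consequently $|z_h|^2$, $|\nabla z_h|^2$ and $(z_h\cdot\nabla v)\cdot z_h$ converge strongly in $L_1(J\times\Omega)$. Since $\dot v\in L_2(J;H^1_0)$, also $\nabla(\dot v\cdot z_h)$ converges strongly in $L_1(J;L_{6/5})$. At the same time, $\vr_h\to\vr$ and $j_h\to\vr v$ weakly-$*$ in $L_\infty(J\times\Omega)$ and $L_\infty(J;L_6)$, respectively. We may thus pass to the limit in every term, and adding \eqref{ene} gives \eqref{idY}.

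As $\vr\leq\sqrt\vr$, the absolute value of the right-hand side of \eqref{idY} is at most
$$\|v\|_\infty\bigl(\|\sqrt\vr\,v_t\|_2\|\nabla\dot v\|_2+\|\sqrt\vr\,\dot v\|_2\|\nabla v_t\|_2\bigr)+\|\sqrt\vr\,v_t\|_2\|\nabla v\|_3\|v_t\|_6.$$
By Lemma \ref{l:space}, this is bounded by
$$C\|v\|_{2,2}\sqrt Y\bigl(\sqrt Z+\|v\|_{2,2}\sqrt Y\bigr)\leq\frac\kappa2Z+C\|v\|_{2,2}^2Y.$$
In particular, after modification on a null set, $Y$ is locally absolutely continuous on $(0,\infty)$. Using \eqref{coerc} for $v$ and $v_t$, we arrive at
$$Y'+2\gamma Y+\kappa Z\leq C\|v\|_{2,2}^2Y.$$
Since $\theta'=2\gamma\theta+2\gamma$, this implies
$$(\theta Y)'+\kappa\theta Z\leq C\|v\|_{2,2}^2\,\theta Y+2\gamma Y.$$
Because $Y$ is integrable and $\theta(t)=O(t)$ near zero, there are times $t_n\to0$ with $(\theta Y)(t_n)\to0$. We apply Gronwall's lemma from $t_n$, use \eqref{YZ}, and let $n\to\infty$ to obtain \eqref{decY}.
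\end{proof}

\subsection{Shift of integrability and conclusion}

\begin{lem}
The bounds \eqref{dec:a}--\eqref{dec:d} hold.
\end{lem}

\begin{proof}
By Lemma \ref{l:space} and the inequality $\lambda_1Y\leq Z$, we have almost everywhere
\begin{align*}
e^{2\gamma t}\|\sqrt\vr\,\dot v\|_2^2&\leq C(\theta+1)Y\leq C(\theta Z+Y),\\
\theta\|v\|_{2,2}^2&\leq C\theta Y,\\
\theta\bigl(\|\nabla\dot v\|_2^2+\|v\|_{2,6}^2\bigr)&\leq C\bigl(\theta Z+\|v\|_{2,2}^2\,\theta Y\bigr).
\end{align*}
So \eqref{dec:a}, \eqref{dec:b} and \eqref{dec:c} follow from \eqref{YZ} and \eqref{decY}. In \eqref{dec:b}, the bound extends to every $t>0$ by weak lower semicontinuity, since $v$ is continuous from $(0,\infty)$ to $V$.

Finally, $\|v\|_{2,4}\leq C\|v\|_{2,2}^{1/4}\|v\|_{2,6}^{3/4}$, and H\"older's inequality in time gives
$$\int_0^\infty\|v\|_{2,4}\dt\leq C\Bigl(\int_0^\infty\|v\|_{2,2}^2\dt\Bigr)^{\frac18}\Bigl(\int_0^\infty\theta\|v\|_{2,6}^2\dt\Bigr)^{\frac38}\Bigl(\int_0^\infty\theta^{-\frac34}\dt\Bigr)^{\frac12}.$$
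The last integral converges, because $\theta(t)\geq2\gamma t$ and $\theta$ grows exponentially. This proves \eqref{dec:d}.
\end{proof}

The proofs of Theorem \ref{thm:lag} and Corollary \ref{cor:eul} are now complete.

\end{document}
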